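\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZC}{\mathcal{ZC}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{A short proof of the Nullstellensatz and of Cartan's theorems\\ for Zariski-constructible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

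\begin{abstract}
Let $R$ be a real closed field and let $k\in\mathbb N$. Campesato, Monnier and Savi recently studied the $\mathcal C^k$ functions whose graph is a Boolean combination of real algebraic sets. They proved a Nullstellensatz, an extension theorem and Cartan's theorems A and B for these functions, with respect to the Noetherian topology given by the Euclidean closed constructible sets.

We give a short proof of all these results, in the same generality. An equation for a closed constructible set is given by an explicit formula, and Theorem B follows from a partial fraction identity. The proof needs no triangulation, no induction on dimension and no scheme theory.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

For regular functions on a real algebraic set, the usual Nullstellensatz and Cartan's theorems A and B are false. One remedy is to allow more functions. Kurdyka \cite{Kur88} obtained a Nullstellensatz for semialgebraic arc-analytic functions. Fichou, Huisman, Mangolte and Monnier \cite{FHMM16} proved the Nullstellensatz and both theorems of Cartan for $k$-regulous functions, that is, rational functions of class $\mathcal C^k$ on $\mathbb R^n$. They also identified the zero sets of these functions with the Euclidean closed Zariski-constructible sets. Kucharz and Zieli\'nski \cite{KZ18} gave a concise treatment of the foundations of this theory for $k=0$, and Kucharz \cite{Kuc17} adapted it to Nash manifolds.

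Campesato, Monnier and Savi \cite{CMS26} work over any real closed field and only require the graph of a function to be constructible, so that $\sqrt[3]{x}$, for instance, is allowed. The purpose of this paper is to simplify the proof of their main results. The statements are theirs, and none of the results of \cite{CMS26} is used in the proofs.

\subsection{Definitions and main results}

Throughout, $R$ is a real closed field and $k\in\mathbb N$ is finite. A \emph{$\ZC$-set} is a member of the Boolean algebra generated by the algebraic subsets of $R^n$. Since a sum of squares turns several equations into one, the $\ZC$-sets are the sets of the form
\begin{equation}\label{eq:pieces}
\bigcup_{i=1}^r\{p_i=0,\ q_i\neq0\},\qquad p_i,q_i\in R[x_1,\dots,x_n].
\end{equation}

\begin{thm*}[The $\ZC$-topology]
There is a Noetherian topology on $R^n$, called the $\ZC$-topology, whose closed sets are precisely the $\ZC$-sets that are closed in the Euclidean topology.
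\end{thm*}

A \emph{$\ZC$-function} is an $R$-valued function whose graph is a $\ZC$-set. For a $\ZC$-open set $U\subset R^n$, let $\ZC^k(U)$ be the set of $\ZC$-functions of class $\mathcal C^k$ on $U$. For a $\ZC$-locally closed set $X\subset R^n$, let $\ZC^k(X)$ be the set of functions on $X$ that agree, in a $\ZC$-neighborhood of each point, with an element of $\ZC^k(U)$ for some $\ZC$-open $U\subset R^n$. We will check that these sets are rings. We write $\Z(f)$ and $\Z(I)$ for zero sets, $\D(f)$ for the set where $f\neq0$, and $\I(Y)$ for the ideal of functions vanishing on $Y$.

\begin{thm*}[Zero loci and Nullstellensatz]
Let $X\subset R^n$ be $\ZC$-locally closed. The $\ZC$-closed subsets of $X$ are the sets $\Z(f)$ with $f\in\ZC^k(X)$. Every ideal $I$ of $\ZC^k(X)$ contains a function $f$ such that
\[
\I(\Z(I))=\sqrt I=\sqrt{(f)}.
\]
\end{thm*}

\begin{thm*}[Extension]
If $X$ is a $\ZC$-closed subset of a $\ZC$-open set $U\subset R^n$, the restriction map $\ZC^k(U)\to\ZC^k(X)$ is onto.
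\end{thm*}

The rings of $\ZC^k$-functions on the $\ZC$-open subsets of $X$ form a sheaf $\ZC^k_X$.

\begin{thm*}[Cartan's theorems A and B]
On a $\ZC$-locally closed set $X\subset R^n$, every quasi-coherent $\ZC^k_X$-module is generated by global sections and has no cohomology in positive degrees.
\end{thm*}

Let us compare our argument with the earlier ones, step by step.

Section \ref{sec:2} deals with the topology. In \cite{CMS26}, Noetherianity rests on Sullivan's theorem and on triangulations of Euler sets. A much shorter proof, by nonsingular points and induction on dimension, is given over $\mathbb R$ in \cite[Props.\,2.1--2.2]{KZ18}; see also Nowak \cite[Prop.\,11.1]{Now17} for topological fields with the density property. We keep the lemma of \cite{KZ18} and replace the induction by one minimal choice.

Section \ref{sec:3} starts with the ring structure, which depends on injective projections of $\ZC$-sets being $\ZC$-sets. The classical idea is to count fibres modulo $2$, see \cite[\S2]{Par04} and \cite[Lem.\,3.2]{CMS26}. There it is applied to the generic fibre over each irreducible component, and followed by an induction on dimension. We eliminate one variable at a time, and Chevalley's theorem then handles all fibres at once.

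The main simplification in Section \ref{sec:3} concerns zero loci. The constructions in \cite[Prop.\,2.5]{KZ18}, \cite[Thm.\,3.5]{Kuc17} and \cite[Prop.\,3.18]{CMS26} pass to the Zariski closure, remove a subset of smaller dimension, glue, and use induction. We show that for \emph{any} presentation \eqref{eq:pieces} of a $\ZC$-closed set, the function
\[
\Bigl(1+\sum_{i=1}^r \frac{q_i^{2N}}{p_i^2}\Bigr)^{-M},
\]
suitably extended, is a $\ZC^k$ equation of this set for large $N$ and $M$. A single term of this sum already occurs in the inductive step of those constructions. The deduction of the Nullstellensatz from Noetherianity and the \L ojasiewicz inequality is the usual one \cite{Kur88,FHMM16,CMS26}. For the extension theorem we use the partition of unity formula that serves for regular functions in \cite[Prop.\,3.2.3]{BCR}.

Section \ref{sec:4} contains Cartan's theorems. In \cite{FHMM16,Kuc17,CMS26}, sheaves are transported to the spectrum of the ring of global functions, where the vanishing theorem for affine schemes is applied. We stay on $X$ and use the identity
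\[
\frac1{fg}=\frac1{f(f+g)}+\frac1{g(f+g)},
\]
in which $f+g$ is invertible on $\D(f)\cup\D(g)$ as soon as $f,g\geq0$. The Mayer--Vietoris sequence does the rest. Merging open sets two at a time goes back to Cartan's proof for cubes, as explained in \cite{Liu22}, and was used on Noetherian spaces by Brown and Gersten \cite{BG73}.

Apart from elementary algebra and the basic properties of semialgebraic sets and functions, we use four textbook results. They are labelled (F1)--(F4) and stated where they are needed.

\section{The topology defined by closed $\ZC$-sets}\label{sec:2}

\subsection{Main result}

Finite unions and finite intersections of Euclidean closed $\ZC$-sets are of the same kind. The first theorem of the introduction is therefore a consequence of the following statement.

\begin{thm}\label{thm:top}
The intersection of any family $(Y_i)_{i\in J}$ of Euclidean closed $\ZC$-subsets of $R^n$ is the intersection of a finite subfamily.
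\end{thm}

In particular, every subset of $R^n$ is quasi-compact in the $\ZC$-topology.

\subsection{Nonsingular points}

We recall the following fact from \cite[\S2.8 and \S3.3]{BCR}.
\begin{itemize}
\item[(F1)] A nonempty algebraic set $V\subset R^n$ of dimension $d$ has an algebraic subset $\Sing V\neq V$ such that $V$ is a Nash manifold of dimension $d$ near each point of $\Reg V=V\setminus\Sing V$. In particular, every semialgebraic Euclidean neighborhood in $V$ of such a point has dimension $d$.
\end{itemize}
The next lemma is essentially \cite[Prop.\,2.1]{KZ18}.

\begin{lemma}\label{lem:reg}
Let $V\subset R^n$ be a nonempty algebraic set and let $Y$ be a Euclidean closed $\ZC$-set. If $Y\cap V$ is Zariski dense in $V$, then $\Reg V\subset Y$.
\end{lemma}

\begin{proof}
Write $Y$ as in \eqref{eq:pieces} and let $V'$ be an irreducible component of $V$. Then $Y\cap V'$ is Zariski dense in $V'$, and by irreducibility so is one of the sets $V'\cap\{p_i=0,\ q_i\neq0\}$. Thus $p_i$ vanishes identically on $V'$ and $q_i$ does not, so $V'\setminus Y$ lies in the proper algebraic subset $V'\cap\Z(q_i)$ of $V'$. It follows that $\dim(V\setminus Y)<\dim V$. Since $V\setminus Y$ is Euclidean open in $V$, it misses $\Reg V$ by (F1).
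\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}

\begin{proof}
Set $X=\bigcap_{i\in J}Y_i$. By Hilbert's basis theorem, among the finite intersections $Y$ of the $Y_i$ there is one for which the Zariski closure $V$ of $Y\setminus X$ is minimal. Suppose that $V\neq\varnothing$. By minimality, $(Y\cap Y_i)\setminus X$ is Zariski dense in $V$ for every $i$, so $\Reg V\subset Y_i$ by Lemma \ref{lem:reg}. Hence $\Reg V\subset X$, which gives $Y\setminus X\subset\Sing V$ and contradicts the definition of $V$. Therefore $V=\varnothing$ and $X=Y$.
\end{proof}

\section{$\ZC^k$-functions}\label{sec:3}

\subsection{$\ZC$-functions: algebraic operations}

Let $C=R[\sqrt{-1}]$, which is algebraically closed. A subset of $C^m$ is \emph{constructible} if it is a Boolean combination of algebraic subsets of $C^m$. Its intersection with $R^m$ is then a $\ZC$-set, as one sees by taking real and imaginary parts of the equations. We use Chevalley's theorem \cite[Thm.\,3.16]{Har92}:
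\begin{itemize}
\item[(F2)] The projection to $C^m$ of a constructible subset of $C^{m+j}$ is constructible.
\end{itemize}

\begin{lemma}\label{lem:proj}
Let $T\subset R^m\times R$ be a $\ZC$-set on which the projection $\pi$ to $R^m$ is injective. Then $\pi(T)$ is a $\ZC$-set.
\end{lemma}

\begin{proof}
Write $T$ as in \eqref{eq:pieces}, and let $T'\subset C^m\times C$ be defined by the same formula. Fix $x\in R^m$ and denote the fibres over $x$ by $T_x\subset R$ and $T'_x\subset C$. If $p_i(x,\cdot)$ is the zero polynomial then so is $q_i(x,\cdot)$, because $T_x$ is finite. Hence $T'_x$ has at most $d$ points, where $d$ is the sum of the degrees of the nonzero $p_i$. Conjugation is an involution of $T'_x$ with fixed set $T_x$, and $\#T_x\leq1$. Therefore
\[
x\in\pi(T)\iff\#T'_x\text{ is odd}.
\]
The set $E_j=\{x\in C^m:\#T'_x\geq j\}$ is the projection of the constructible set of those $(x,t_1,\dots,t_j)$ for which the $t_\ell$ are distinct points of $T'_x$. By (F2) it is constructible. So $\pi(T)$, which is the union of the sets $(E_j\setminus E_{j+1})\cap R^m$ over odd $j\leq d$, is a $\ZC$-set.
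\end{proof}

\begin{prop}\label{prop:ring}
The $\ZC$-functions on a $\ZC$-set $S$ form a ring. If $f$ is one of them, then $\Z(f)$ is a $\ZC$-set and $1/f$ is a $\ZC$-function on $\D(f)$.
\end{prop}

\begin{proof}
Polynomials restrict to $\ZC$-functions on $S$. If $f$ and $g$ are $\ZC$-functions on $S$ and $P$ is a polynomial, then
\[
\{(x,w,u,v): x\in S,\ u=f(x),\ v=g(x),\ w=P(u,v)\}
\]
is a $\ZC$-set. Forgetting $v$ and then $u$, two applications of Lemma \ref{lem:proj} show that $P(f,g)$ is a $\ZC$-function. For $1/f$, forget $u$ in $\{(x,w,u):x\in S,\ u=f(x),\ uw=1\}$. Finally, $\Z(f)$ is obtained by setting the last variable to $0$ in a formula for the graph of $f$.
\end{proof}

By the definition, the restriction of a $\ZC$-function to a $\ZC$-set is a $\ZC$-function, and so is a function that is a $\ZC$-function on each of finitely many sets covering its domain. By quasi-compactness, the two definitions of $\ZC^k(U)$ thus agree when $U$ is $\ZC$-open. In that case Proposition \ref{prop:ring} shows that $\ZC^k(U)$ is a ring, and that $\D(f)$ is $\ZC$-open and $1/f\in\ZC^k(\D(f))$ for every $f\in\ZC^k(U)$. These properties are local, so they also hold on every $\ZC$-locally closed set.

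\subsection{$\ZC^k$-functions on open sets}

\subsubsection{The \L ojasiewicz inequality}

When $h$ is defined on $\D(f)$, we write $[h]$ for its extension by zero to the domain of $f$. The following is \cite[Prop.\,2.6.4]{BCR}.
\begin{itemize}
\item[(F3)] Let $f$ be a continuous semialgebraic function on a Euclidean locally closed semialgebraic set, and let $g$ be a continuous semialgebraic function on $\D(f)$. Then $[f^Ng]$ is continuous for all large $N$.
\end{itemize}
Differentiable versions of (F3) are standard, see \cite[Lem.\,5.1]{FHMM16} and \cite[App.\,C]{DM96}. We need one in which $f$ is not assumed to be differentiable at its zeros.

\begin{prop}\label{prop:loj}
Let $U\subset R^n$ be $\ZC$-open. Let $f\in\ZC^0(U)$ be of class $\mathcal C^k$ on $\D(f)$, and let $g\in\ZC^k(\D(f))$. Then $[f^Ng]\in\ZC^k(U)$ for all large $N$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ring}, $[f^Ng]$ is a $\ZC$-function. We prove by induction on $k$ that it is of class $\mathcal C^k$ for large $N$, for any semialgebraic function $g$ of class $\mathcal C^k$ on $\D(f)$. The case $k=0$ is (F3).

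Let $k\geq1$. We may assume that $\Z(f)\neq\varnothing$. The distance $\delta$ to $\Z(f)$ is continuous, semialgebraic and positive on $\D(f)$. By (F3) applied to $g/\delta$, for large $N$ we have $[f^Ng](x)=o(\|x-a\|)$ at every $a\in\Z(f)$. So the partial derivatives of $[f^Ng]$ exist and vanish on $\Z(f)$, and on the whole of $U$ we get
\[
\partial_i[f^Ng]=N\,[f^{N-1}g\,\partial_if]+[f^N\partial_ig].
\]
The functions $g\,\partial_if$ and $\partial_ig$ are semialgebraic and of class $\mathcal C^{k-1}$ on $\D(f)$. By induction, the right-hand side is of class $\mathcal C^{k-1}$ for large $N$.
\end{proof}

\subsubsection{Zero loci}

\begin{thm}\label{thm:zeros}
Every $\ZC$-closed set $X\subset R^n$ is the zero set of an element of $\ZC^k(R^n)$.
\end{thm}

\begin{proof}
Write $X$ as in \eqref{eq:pieces} and set $U=R^n\setminus X$. The polynomial $p_i$ has no zero on $U\cap\D(q_i)$. By Proposition \ref{prop:loj} on $U$, there is $N$ such that $u_i=[q_i^N/p_i]$ belongs to $\ZC^k(U)$ for every $i$. Define
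\[
\varphi=\frac{1}{1+u_1^2+\dots+u_r^2}\ \text{ on }U,\qquad\varphi=0\ \text{ on }X.
\]
This is a $\ZC$-function with zero set $X$, and it is of class $\mathcal C^k$ on $U$. For each $i$,
\[
0\leq\varphi\leq p_i^2/q_i^{2N}\quad\text{on }\D(q_i).
\]
Every $a\in X$ satisfies $p_i(a)=0\neq q_i(a)$ for some $i$, so $\varphi$ is continuous at $a$. Proposition \ref{prop:loj}, with $f=\varphi$ and $g=1$, now gives $\varphi^M\in\ZC^k(R^n)$ for large $M$.
\end{proof}

\begin{eg}
Let $q=x^2+y^2$ and $p=zq-x^3$. The canopy of Cartan's umbrella is the $\ZC$-closed set $\{p=0,\ q\neq0\}\cup\{q+z^2=0\}\subset R^3$. For $k=0$ one can take $N=2$, and the resulting equation is the continuous extension of $\bigl(1+q^4p^{-2}+(q+z^2)^{-2}\bigr)^{-1}$.
\end{eg}

\begin{rem}
The function $\varphi^M$ is rational on a dense Zariski open set, hence $k$-regulous. So the proof also recovers the fact that closed constructible sets are zero sets of $k$-regulous functions \cite[Thm.\,6.4]{FHMM16}.
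\end{rem}

Restricting and squaring, we see that every $\ZC$-open subset of a $\ZC$-locally closed set $X$ has the form $\D(g)$ with $g\in\ZC^k(X)$ and $g\geq0$.

\subsection{The rings of $\ZC^k$-functions}

\subsubsection{The Nullstellensatz on open sets}

\begin{thm}\label{thm:null}
Let $U\subset R^n$ be $\ZC$-open and let $I$ be an ideal of $\ZC^k(U)$. There is $f\in I$ with $\Z(f)=\Z(I)$, and any such $f$ satisfies $\I(\Z(I))=\sqrt I=\sqrt{(f)}$.
\end{thm}

\begin{proof}
By Noetherianity, $\Z(I)$ is the common zero set of finitely many elements of $I$, and we can take for $f$ the sum of their squares. Clearly $\sqrt{(f)}\subset\sqrt I\subset\I(\Z(I))$. If $g$ vanishes on $\Z(I)=\Z(f)$, then $1/f\in\ZC^k(\D(g))$. By Proposition \ref{prop:loj}, $h=[g^N/f]$ belongs to $\ZC^k(U)$ for some $N\geq1$. Then $g^N=hf$, so $g\in\sqrt{(f)}$.
\end{proof}

\subsubsection{Locally closed sets and extension}

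\begin{thm}\label{thm:ext}
Let $X$ be a $\ZC$-closed subset of a $\ZC$-open set $U\subset R^n$. Every $f\in\ZC^k(X)$ is the restriction of some $F\in\ZC^k(U)$.
\end{thm}

\begin{proof}
By quasi-compactness, $U$ is a finite union of $\ZC$-open sets $U_i$ carrying functions $F_i\in\ZC^k(U_i)$ equal to $f$ on $X\cap U_i$; one of the $U_i$ is $U\setminus X$, with $F_i=0$. By Theorem \ref{thm:zeros}, $U_i=\D(g_i)$ with $g_i\in\ZC^k(U)$ and $g_i\geq0$. For large $N$, Proposition \ref{prop:loj} shows that
\[
F=\frac{\sum_i[g_i^NF_i]}{\sum_ig_i^N}
\]
belongs to $\ZC^k(U)$. On $X$ we have $[g_i^NF_i]=g_i^Nf$, so $F=f$ there.
\end{proof}

\begin{cor}\label{cor:X}
Let $X\subset R^n$ be $\ZC$-locally closed.
\begin{enumerate}[label=(\roman*),nosep]
\item If $f\in\ZC^k(X)$ and $g\in\ZC^k(\D(f))$, then $[f^Ng]\in\ZC^k(X)$ for all large $N$. Consequently, restriction induces an isomorphism $\ZC^k(X)_f\cong\ZC^k(\D(f))$.
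\item Theorem \ref{thm:null} holds with $X$ in place of $U$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a $\ZC$-open set $U$ in which $X$ is $\ZC$-closed. By Theorem \ref{thm:ext}, extend $f$ to $F\in\ZC^k(U)$, and then extend $g$ from $X\cap\D(F)$ to $G\in\ZC^k(\D(F))$. The function $[f^Ng]$ is the restriction of $[F^NG]$, to which Proposition \ref{prop:loj} applies. The map $\ZC^k(X)_f\to\ZC^k(\D(f))$ is therefore onto. It is injective because a function $h$ vanishing on $\D(f)$ satisfies $fh=0$. For (ii), repeat the proof of Theorem \ref{thm:null}, using (i) instead of Proposition \ref{prop:loj}.
\end{proof}

The second and third theorems of the introduction are now proved. In particular, every radical ideal of $\ZC^k(X)$ is a vanishing ideal, hence is real. Also, every proper ideal has a zero, so the maximal ideals are the ideals $\I(\{a\})$ with $a\in X$.

\section{Cartan's theorems A and B}\label{sec:4}

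\subsection{Quasi-coherent sheaves on $(X,\ZC^k_X)$}

In this section $X\subset R^n$ is $\ZC$-locally closed, and ``open'' refers to the $\ZC$-topology of $X$. The definition of $\ZC^k$-functions is local, so $U\mapsto\ZC^k(U)$ is a sheaf $\ZC^k_X$.

As in \cite[\S4.3]{CMS26}, a $\ZC^k_X$-module $\F$ is \emph{quasi-coherent} if $X$ is covered by open sets $U$ on which $\F$ is associated with a $\ZC^k(U)$-module $M$, meaning that its sections over $\D(g)$ are $M_g$ for $g\in\ZC^k(U)$. In other words, for these $U$ the natural map
\begin{equation}\label{eq:qc}
\F(U)_g\longrightarrow\F(U\cap\D(g))
\end{equation}
is bijective for every $g\in\ZC^k(U)$. The next lemma is proved by the usual argument, compare \cite[II, Lem.\,5.3]{Har77}.

\begin{lemma}\label{lem:qc}
If $\F$ is quasi-coherent and $g\in\ZC^k(X)$, then $\F(X)_g\to\F(\D(g))$ is bijective.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets $U_i$ as in the definition. By Theorem \ref{thm:zeros}, $U_{ij}=U_i\cap U_j$ equals $\D(h)$ for some $h\in\ZC^k(U_i)$. Hence $\F(U_{ij})_g=\F(U_i)_{hg}=\F(U_{ij}\cap\D(g))$, so \eqref{eq:qc} is bijective for the $U_{ij}$ as well as for the $U_i$. Now localize at $g$ the exact sequence
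\[
0\to\F(X)\to\prod_i\F(U_i)\to\prod_{i,j}\F(U_{ij}).
\]
Localization is exact and commutes with finite products. So $\F(X)_g$ is the kernel of $\prod_i\F(U_i\cap\D(g))\to\prod_{i,j}\F(U_{ij}\cap\D(g))$, which is $\F(\D(g))$.
\end{proof}

\subsection{Splitting of sections and Cartan's theorems}

\begin{lemma}\label{lem:split}
Let $\F$ be quasi-coherent and let $U,V\subset X$ be open. Every $s\in\F(U\cap V)$ is the sum of the restrictions of a section over $U$ and a section over $V$.
\end{lemma}

\begin{proof}
Write $U=\D(f)$ and $V=\D(g)$ with nonnegative $f,g\in\ZC^k(X)$. By Lemma \ref{lem:qc}, $s=m/(fg)^N$ for some $m\in\F(X)$ and $N\geq1$. Replacing $f$ and $g$ by their $N$-th powers, we may assume that $N=1$. Then
\[
s=\frac{m}{f(f+g)}+\frac{m}{g(f+g)}.
\]
Since $f+g>0$ on $U\cup V$, the first term is defined on $U$ and the second on $V$.
\end{proof}

We recall two formal properties of the cohomology of a sheaf of modules $\F$ on any ringed space \cite[Tags 01E3 and 01EB]{Stacks}.
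\begin{itemize}
\item[(F4)] Let $p\geq1$. A class in $H^p(W,\F)$ restricts to zero on each member of some open cover of $W$. For open sets $U$ and $V$, the Mayer--Vietoris sequence
\begin{multline*}
H^{p-1}(U,\F)\oplus H^{p-1}(V,\F)\xrightarrow{\ \alpha\ }H^{p-1}(U\cap V,\F)\\
\longrightarrow H^p(U\cup V,\F)\xrightarrow{\ \beta\ }H^p(U,\F)\oplus H^p(V,\F)
\end{multline*}
is exact, where $\alpha$ is the difference of the restrictions and $\beta$ is the pair of restrictions.
\end{itemize}

\begin{thm}\label{thm:cartan}
Let $\F$ be a quasi-coherent $\ZC^k_X$-module. For every open set $W\subset X$, in particular for $W=X$:
\begin{enumerate}[label=(\Alph*),nosep]
\item the $\ZC^k(W)$-module $\F(W)$ is generated by the restrictions of global sections;
\item $H^p(W,\F)=0$ for all $p\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $W=\D(g)$ for some $g\in\ZC^k(X)$, assertion (A) follows from Lemma \ref{lem:qc}.

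We prove (B) by induction on $p$, for all $W$ simultaneously. For any open sets $U$ and $V$, the map $\alpha$ in (F4) is onto. This is Lemma \ref{lem:split} if $p=1$, and the target of $\alpha$ is zero if $p>1$. Hence $\beta$ is injective. So a class in $H^p(W,\F)$ that vanishes on two open subsets of $W$ vanishes on their union. By (F4) and quasi-compactness, every class vanishes on the members of a finite open cover of $W$, and is therefore zero.
\end{proof}

\begin{rem}
The comparison with the spectrum in \cite[\S4.2]{CMS26} was not needed above, but it follows at once. By Theorem \ref{thm:zeros} and Corollary \ref{cor:X}(ii), the closed subsets of $X$ correspond to the radical ideals of $\ZC^k(X)$, hence to the closed subsets of $\operatorname{Spec}\ZC^k(X)$. By Corollary \ref{cor:X}(i), the two structure sheaves agree under this correspondence. In particular, the notion of quasi-coherence used here is the usual one.
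\end{rem}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem{BG73} K.~S.~Brown and S.~M.~Gersten, \emph{Algebraic $K$-theory as generalized sheaf cohomology}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 266--292.

\bibitem{CMS26} J.-B.~Campesato, J.-P.~Monnier and E.~Savi, \emph{Zariski-constructible functions of class $\mathcal C^k$}, arXiv:2611.30807, 2026.

\bibitem{DM96} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{FHMM16} G.~Fichou, J.~Huisman, F.~Mangolte and J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

\bibitem{Har92} J.~Harris, \emph{Algebraic geometry: a first course}, Grad. Texts in Math. 133, Springer, 1992.

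\bibitem{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{Kuc17} W.~Kucharz, \emph{Nash regulous functions}, arXiv:1709.09392, 2017.

\bibitem{KZ18} W.~Kucharz and M.~Zieli\'nski, \emph{Regulous vector bundles}, Math. Nachr. 291 (2018). Numbering as in arXiv:1703.05566.

\bibitem{Kur88} K.~Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. 282 (1988), 445--462.

\bibitem{Liu22} Y.~Liu, \emph{Cartan's method and its applications in sheaf cohomology}, arXiv:2204.13185, 2022.

\bibitem{Now17} K.~J.~Nowak, \emph{Some results of algebraic geometry over Henselian rank one valued fields}, Selecta Math. 23 (2017). Numbering as in arXiv:1410.3280.

\bibitem{Par04} A.~Parusi\'nski, \emph{Topology of injective endomorphisms of real algebraic sets}, Math. Ann. 328 (2004). Numbering as in arXiv:math/0211384.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

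\end{thebibliography}

\end{document}
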